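\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
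\newcommand{\De}{\Delta}\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Inst}{\mathrm{CPInst}}
\newcommand{\wt}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Localized measuring processes and POVM-preserving approximation
of completely positive instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okamura and Ozawa proved that a completely positive (CP) instrument on a von
Neumann algebra $\cM$ is realized by a measuring process exactly when it has the
normal extension property (NEP). We strengthen this theorem in two respects. For
every von Neumann algebra $\cR\supset\cM$, we characterize the instruments that
can be realized by an interaction localized in $\cR$. We also show that the
interaction can be chosen to induce an endomorphism of the observable algebra of
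the system and the probe. We then consider approximation by measuring processes
having exactly the POVM of the given instrument, which was known to be possible
for injective algebras. For injective factors we determine when the approximating
processes can be localized. We extend the approximation theorem to a class of
algebras containing the free group factors, and we show that it fails for
$L(\SL_n(\Z))$, $n\ge4$, because of an error-disturbance relation between
commuting observables. Finally, we give a necessary and sufficient condition for
an instrument on a local algebra to have a strictly local extension, which solves
a problem of Okamura and Ozawa. The split property is not needed.
\end{abstract}

\section{Introduction}

This paper concerns the relation between the statistical and the dynamical
descriptions of measurement for systems with infinitely many degrees of freedom.
The statistical description is given by the instruments of Davies and Lewis
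\cite{DL70}. The dynamical description is given by a measuring process, in which
the system is coupled to a probe by a unitary operator $U$ and a meter on the
probe is then read. Ozawa \cite{Oza84} showed that, for a type I factor, measuring
processes yield precisely the completely positive (CP) instruments.

Okamura and Ozawa \cite{OO16} treated an arbitrary $\sigma$-finite von Neumann
algebra $\cM$ on a Hilbert space $\cH$. Their representation theorem
\cite[Theorem III.4]{OO16} says that a CP instrument has a measuring process if
and only if it has the normal extension property (NEP). Their density theorem
\cite[Theorem IV.3]{OO16} says that every CP instrument on an injective algebra is
a limit of instruments with the NEP. The NEP has recently been used to compose
instruments with continuous outcomes \cite{BLRW26}; see \cite{Fri26} for a related
approach through the Radon--Nikodym property.

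The representation theorem gives no control over the interaction. The operator $U$
may act on all of $\cH$, even if $\cM$ belongs to a small spacetime region, and it
may carry observables out of the algebra of the system and the probe. Okamura
\cite{Oka15} considered two narrower notions: processes all of whose correlation
functions take values in $\cM$, and inner processes, whose interaction involves
only $\cM$ and the probe. He obtained approximate realizations by the former on
general algebras, and by the latter on injective factors.

Our main result, Theorem \ref{main}, gives exact realizations with both kinds of
control. Given a von Neumann algebra $\cR$ with $\cM\subset\cR\subset\B(\cH)$, we
introduce the NEP relative to $\cR$. We prove that it is necessary and sufficient
for a realization with $U\in\cR\wt\B(\cK)$, where $\cK$ is the Hilbert space of
the probe. Whenever it holds, we can also arrange that
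\[
U^*(\cM\wt\cN)U\subset\cM\wt\cN
\]
for a type I algebra $\cN$ of probe observables with the meter in its center. For
$\cR=\B(\cH)$ the hypothesis is that of Okamura and Ozawa and the conclusion is
stronger; in particular, all correlation functions take values in $\cM$. For
$\cR=\cM$ the theorem characterizes the instruments of inner processes. The
inclusion above cannot in general be made an equality.

We next turn to the density theorem. Okamura and Ozawa expected it to fail for
some non-injective algebra. Okamura \cite[Sec.~2.1]{Oka15} showed that it holds
for every algebra, by replacing the outcome space with a finite partition. This
changes the probability operator-valued measure (POVM) of the instrument, that is,
the observable being measured. He pointed out that the construction of \cite{OO16}
for injective algebras is stronger, since it leaves the POVM unchanged. It is this
stronger form that we study.

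We prove three results on it. For an injective factor, the approximating
interactions can be localized in $\cR$ as soon as the POVM can be measured in
$\cR$ at all (Theorem \ref{locdense}). Without localization, injectivity can be
replaced by a weaker property, which the free group factors have (Theorem
\ref{compact}). Some hypothesis is nevertheless needed. In $L(\SL_4(\Z))$ we
exhibit an observable, and five unitaries commuting with it, such that every
process measuring the observable precisely disturbs one of the unitaries by at
least $1/42$ (Theorem \ref{edr}). A suitable CP instrument measures it precisely
and disturbs none of them. Thus the expectation of Okamura and Ozawa is correct
for the POVM-preserving form of their theorem.

For a net of local algebras with the split property, Okamura and Ozawa extended
instruments with the NEP to instruments localized in a slightly larger region.
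They asked for a condition under which the region need not be enlarged
\cite[Sec.~VI]{OO16}. We show that the relative NEP is necessary and sufficient,
with or without enlargement (Theorem \ref{local}).

Several of our tools come from earlier work. The use of commutant lifting to
dilate a normal CP map into a tensor product appears in Gohm and Skeide
\cite{GS05}, and the coupling to a shift is familiar from K\"ummerer's Markov
dilations \cite{Kum85}. The relation between localized operations and the split
property was studied by Werner \cite{Wer87}. Theorem \ref{compact} follows the
scheme of \cite{OO16}, in which the instrument is composed with maps converging to
the identity, and uses Haagerup's multipliers \cite{Haa79} for its examples. The
application of property (T) to the bimodule of a CP map goes back to Connes and
Jones \cite{CJ85}.

Section \ref{se:pre} fixes notation and collects the results we cite. The
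representation theorem is proved in Section \ref{se:rep}, and the two
approximation theorems in Section \ref{se:app}. Section \ref{se:edr} contains the
error-disturbance relation and the resulting counterexamples. Local measurements
are treated in Section \ref{se:loc}.

\section{Preliminaries}\label{se:pre}

Throughout, $\cM$ is a $\sigma$-finite von Neumann algebra on a Hilbert space
$\cH$, and $(S,\cF)$ is a measurable space. Representations are unital
*-representations by bounded operators, and inner products are linear in the
second variable. We write $\odot$ and $\wt$ for the algebraic and the von Neumann
tensor products, and UCP for unital completely positive.

A \emph{CP instrument} for $(\cM,S)$ is a map $\cI:\cM\times\cF\to\cM$ that is
normal and CP in the first variable, is ultraweakly countably additive in the
second, and satisfies $\cI(1,S)=1$. Its \emph{POVM} is $F_\cI(\De)=\cI(1,\De)$.
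Composing $F_\cI$ with a faithful normal state gives a probability measure $\mu$
with the same null sets. We put $L^\infty(S,\cI)=L^\infty(S,\mu)$, acting on
$L^2(S,\mu)$. A net $\cI_\alpha$ \emph{converges} to $\cI$ if
$\cI_\alpha(x,\De)\to\cI(x,\De)$ ultraweakly for all $x$ and $\De$.

A \emph{measuring process} realizing $\cI$ is a quadruple $(\cK,\sigma,U,E)$,
where $\cK$ is a Hilbert space, $\sigma$ is a normal state on $\B(\cK)$, $U$ is a
unitary on $\cH\otimes\cK$, and $E:\cF\to\B(\cK)$ is a spectral measure, such that
\begin{equation}\label{realize}
\cI(x,\De)=(\id\otimes\sigma)[U^*(x\otimes E(\De))U],
\qquad x\in\cM,\ \De\in\cF .
\end{equation}
It is \emph{faithful} if $E$ comes from a faithful normal representation of
$L^\infty(S,\cI)$, and \emph{inner} if $U\in\cM\wt\B(\cK)$. The instrument has the
\emph{NEP} if there is a normal UCP map $\Psi:\cM\wt L^\infty(S,\cI)\to\B(\cH)$
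with $\Psi(x\otimes\chi_\De)=\cI(x,\De)$. Such a map takes values in $\cM$, so the
NEP does not depend on the Hilbert space on which $\cM$ acts.

\begin{proposition}[Ozawa {\cite[Proposition 4.2]{Oza84}}, Arveson
{\cite[Theorem 1.3.1]{Arv69}}]\label{dil}
For a CP instrument $\cI$ there are a Hilbert space $\cL$, an isometry
$V:\cH\to\cL$, and mutually commuting normal representations $\pi$, $\pi'$, $e$ of
$\cM$, $\cM'$, $L^\infty(S,\cI)$ on $\cL$ such that
\[
\cI(x,\De)=V^*\pi(x)e(\chi_\De)V,\qquad \pi'(y)V=Vy\quad(y\in\cM'),
\]
and the vectors $\pi(x)e(f)V\xi$ are total in $\cL$.
\end{proposition}

Here $\pi$, $e$ and $V$ form the minimal version of Ozawa's dilation (see also
\cite[Proposition III.2]{OO16}), and $\pi'$ is obtained by commutant lifting. We
call $(\cL,V,\pi,\pi',e)$ the \emph{dilation} of $\cI$. The $\sigma$-finiteness of
$\cM$ serves only to provide $\mu$. Hence the proposition also applies to a CP
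instrument for $(\B(\cH),S)$ that extends $\cI$.

The next lemma is a form of a standard fact on quasi-containment. We denote by
$\lambda^{(\kappa)}$ the direct sum of $\kappa$ copies of a representation
$\lambda$.

\begin{lemma}\label{absorb}
Let $\lambda$ and $\Pi$ be representations of a unital *-algebra $A$, with $\Pi$
acting on $\cL$. Let $Z\subset\cL$ be a set such that $\Pi(A)Z$ is total. Suppose
that for each $\zeta\in Z$ there is a normal functional $\omega_\zeta$ on
$\lambda(A)''$ with $\ip{\zeta}{\Pi(a)\zeta}=\omega_\zeta(\lambda(a))$ for all
$a\in A$. Then
\[
\Pi\oplus\lambda^{(\kappa)}\cong\lambda^{(\kappa)}
\]
for every infinite cardinal $\kappa\ge\dim\cL$. In particular,
$\Pi=\overline\Pi\circ\lambda$ for a normal representation $\overline\Pi$ of
$\lambda(A)''$.
\end{lemma}

\begin{proof}
By the Kaplansky density theorem $\omega_\zeta$ is positive, so it is a vector
functional in the countably infinite amplification of $\lambda(A)''$. Thus the
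cyclic subrepresentation of $\Pi$ generated by $\zeta$ embeds in
$\lambda^{(\aleph_0)}$.

Take a maximal orthogonal family of nonzero subrepresentations of $\Pi$ that embed
in $\lambda^{(\aleph_0)}$, and let $P$ be the projection onto the complement of
their sum. If $P\ne0$, then $P\zeta\ne0$ for some $\zeta\in Z$. The polar
decomposition of the restriction of $P$ to $\overline{\Pi(A)\zeta}$ then gives a
further member of the family, a contradiction. Hence $P=0$, and
$\lambda^{(\kappa)}\cong\Pi\oplus\Pi_1$ for some $\Pi_1$. It follows that
$\lambda^{(\kappa)}\cong\Pi^{(\aleph_0)}\oplus\Pi_1^{(\aleph_0)}$, which absorbs
one more copy of $\Pi$.
\end{proof}

The following four results are used in Sections \ref{se:app} and \ref{se:edr}.

\begin{theorem}[Connes \cite{Con76}; for the general case see
{\cite[Chapter XV]{Tak03}}, \cite{BO08}]\label{semi}
If $\cM$ is injective, then $\id_\cM$ is a point-ultraweak limit of maps
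$\psi\circ\phi$, where $\phi:\cM\to M_n(\C)$ and $\psi:M_n(\C)\to\cM$ are normal
UCP maps and $n$ varies.
\end{theorem}

\begin{theorem}[Kirchberg--Phillips {\cite[Proposition 1.7]{KP}}]\label{KP}
Let $A$ be a unital purely infinite simple C*-algebra, for example a
$\sigma$-finite type III factor, and let $\Phi:A\to A$ be a nuclear UCP map. For
every finite set $X\subset A$ and $\varepsilon>0$ there is an isometry $s\in A$
with $\|s^*as-\Phi(a)\|<\varepsilon$ for all $a\in X$.
\end{theorem}

\begin{theorem}[Dunford--Pettis--Phillips; see {\cite[Sec.~III.2]{DU77}}]\label{DPP}
Let $\nu$ be a finite measure on $S$ and $D$ a weakly compact operator from
$L^1(S,\nu)$ to a Banach space $Y$. There is a bounded strongly measurable
function $g:S\to Y$ with $Df=\int fg\,d\nu$ for all $f$.
\end{theorem}

\begin{theorem}[Burger, Shalom; see \cite{Sha99} and
{\cite[Theorem 4.2.2]{BHV08}}]\label{relT}
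Let $\Sigma_0\subset\SL_2(\Z)\ltimes\Z^2$ consist of the two elementary matrices
with off-diagonal entry $1$, the two standard basis vectors, and their inverses.
If a unitary representation $\alpha$ has a vector $\zeta$ with
$\max_{g\in\Sigma_0}\|\alpha(g)\zeta-\zeta\|<\|\zeta\|/10$, then it has a nonzero
$\Z^2$-invariant vector.
\end{theorem}

\section{Completely Positive Instruments and Localized Measuring Processes}
\label{se:rep}

Let $\cR$ be a von Neumann algebra on $\cH$ containing $\cM$. We think of $\cR$ as
the algebra to which the probe may be coupled. The observables in $\cR'$ are then
unaffected by the measurement, and we include them in the normality requirement.

\begin{definition}[Relative normal extension property]
A CP instrument $\cI$ for $(\cM,S)$ has the \emph{NEP relative to $\cR$} if there
is a normal UCP map $\Psi:(\cM\vee\cR')\wt L^\infty(S,\cI)\to\B(\cH)$ such that
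\[
\Psi(xy\otimes\chi_\De)=\cI(x,\De)\,y,\qquad x\in\cM,\ y\in\cR',\ \De\in\cF .
\]
The set of these instruments is denoted by $\Inst_\cR(\cM,S)$.
\end{definition}

The NEP relative to $\B(\cH)$ is the ordinary NEP.

\begin{theorem}\label{main}
Let $\cD\subset\cH$ be a set such that $\cR'\cD$ is total in $\cH$. For a CP
instrument $\cI$ for $(\cM,S)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cI$ has the NEP relative to $\cR$.
\item[(ii)] For each $\xi\in\cD$ there is a normal functional $\omega_\xi$ on
$(\cM\vee\cR')\wt L^\infty(S,\cI)$ with
$\omega_\xi(xy\otimes\chi_\De)=\ip{\xi}{\cI(x,\De)y\xi}$ for all $x\in\cM$,
$y\in\cR'$, $\De\in\cF$.
\item[(iii)] $\cI$ extends to a CP instrument $\widetilde\cI$ for $(\B(\cH),S)$
with $\widetilde\cI(Xy,\De)=\widetilde\cI(X,\De)y$ for all $X\in\B(\cH)$,
$y\in\cR'$, $\De\in\cF$.
\item[(iv)] $\cI$ is realized by a measuring process with $U\in\cR\wt\B(\cK)$.
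\item[(v)] $\cI$ is realized by a faithful measuring process with $\sigma$ pure
and $U\in\cR\wt\B(\cK)$, for which there is a type I von Neumann algebra
$\cN\subset\B(\cK)$, containing every $E(\De)$ in its center, such that
\begin{equation}\label{endo}
U^*(\cM\wt\cN)U\subset\cM\wt\cN .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (v)$\Rightarrow$(iv) are immediate.

(iv)$\Rightarrow$(iii) Define $\widetilde\cI$ by the right side of
\eqref{realize}, with $x$ replaced by $X\in\B(\cH)$. The required identity holds
because $U$ commutes with $\cR'\otimes1$.

(iii)$\Rightarrow$(i) Take the dilation of $\widetilde\cI$. A normal
representation of $\B(\cH)$ is a multiple of the identity representation, so we
may assume that $\cL=\cH\otimes\cL_1$ and $\pi(X)=X\otimes1$. Then
$e(f)=1\otimes e_1(f)$ for a normal representation $e_1$ of $L^\infty(S,\cI)$. The
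normal UCP map $\Psi(Z)=V^*(\id\otimes e_1)(Z)V$ satisfies
$\Psi(xy\otimes\chi_\De)=\widetilde\cI(xy,\De)=\cI(x,\De)y$.

(ii)$\Rightarrow$(v) Let $(\cL,V,\pi,\pi',e)$ be the dilation of $\cI$. Choose an
infinite cardinal $\kappa$ not smaller than the dimensions of $\cL$ and
$L^2(S,\mu)$. Put
\[
\cK_0=L^2(S,\mu)\otimes\ell^2(\kappa),\qquad
E_0(f)=f\otimes1\quad(f\in L^\infty(S,\cI)),
\]
and fix a unit vector $\eta\in\cK_0$. On $\widehat\cL=\cL\oplus(\cH\otimes\cK_0)$
we have three mutually commuting representations
\[
\hat\pi(x)=\pi(x)\oplus(x\otimes1),\quad
\hat\pi'(y)=\pi'(y)\oplus(y\otimes1),\quad
\hat e(f)=e(f)\oplus(1\otimes E_0(f))
\]
of $\cM$, $\cM'$ and $L^\infty(S,\cI)$. We identify $\widehat\cL$ with
$\cH\otimes\cK_0$ in two ways.

\emph{Step 1.} Consider the representations
\[
\lambda(x\otimes y\otimes f)=xy\otimes f,\qquad
\Pi(x\otimes y\otimes f)=\pi(x)\pi'(y)e(f)
\]
of $A=\cM\odot\cR'\odot L^\infty(S,\cI)$ on $\cH\otimes L^2(S,\mu)$ and on $\cL$.
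We have $\lambda(A)''=(\cM\vee\cR')\wt L^\infty(S,\cI)$. Since
$\pi'(y)V\xi=Vy\xi$, the set $\Pi(A)V\cD$ is total in $\cL$. By (ii) and the norm
density of simple functions, $\ip{V\xi}{\Pi(a)V\xi}=\omega_\xi(\lambda(a))$ for
$a\in A$ and $\xi\in\cD$. Lemma \ref{absorb} gives a unitary
$W_1:\widehat\cL\to\cH\otimes\cK_0$ with
\begin{equation}\label{W1}
W_1\hat\pi(x)\hat\pi'(y)\hat e(f)W_1^*=xy\otimes E_0(f),
\qquad x\in\cM,\ y\in\cR',\ f\in L^\infty(S,\cI).
\end{equation}

\emph{Step 2.} The subspace $V\cH$ reduces $\pi'$. Apply Lemma \ref{absorb} to the
identity representation of $\cM'$ and the normal representation
$\pi'|_{\cL\ominus V\cH}$. It shows that the restriction of $\hat\pi'$ to
$\widehat\cL\ominus V\cH$ is equivalent to $\kappa$ copies of the identity
representation, and hence to $y\mapsto y\otimes1$ on $\cH\otimes\eta^\perp$.
Combining this equivalence with $V$, we obtain a unitary
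$W_2:\cH\otimes\cK_0\to\widehat\cL$ with
\begin{equation}\label{W2}
W_2(\xi\otimes\eta)=V\xi,\qquad W_2(y\otimes1)=\hat\pi'(y)W_2,
\qquad \xi\in\cH,\ y\in\cM'.
\end{equation}
Note that \eqref{W2} holds on all of $\cM'$, whereas \eqref{W1} concerns only
$\cR'\subset\cM'$.

\emph{Step 3.} Put $U_0=W_1W_2$. By \eqref{W1} and \eqref{W2}, $U_0$ commutes with
$\cR'\otimes1$, so $U_0\in\cR\wt\B(\cK_0)$. Moreover,
\begin{equation}\label{onestep}
U_0^*(x\otimes E_0(f))U_0=W_2^*\hat\pi(x)\hat e(f)W_2\in\cM\wt\B(\cK_0),
\end{equation}
because this operator commutes with $\cM'\otimes1$ by \eqref{W2}. Its compression
to $\cH\otimes\eta$ is $V^*\pi(x)e(f)V$.

\emph{Step 4.} Let $\cK=\bigotimes_{n\in\Z}(\cK_0,\eta)$, and let $\sigma$ be the
vector state of $\bigotimes_n\eta$. For an operator $b$ on $\cK_0$, or on
$\cH\otimes\cK_0$, write $b^{[n]}$ for its copy that uses the $n$th factor. Let
$\Theta$ be the shift unitary on $\cK$, so that $\Theta b^{[n]}\Theta^*=b^{[n+1]}$
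for $b\in\B(\cK_0)$. Define
\[
U=(1\otimes\Theta^*)U_0^{[1]}\in\cR\wt\B(\cK),\qquad
E(\De)=E_0(\chi_\De)^{[0]}.
\]
Let $\cN$ be generated by the operators $E_0(f)^{[n]}$ with $n\le0$ and the
algebras $\B(\cK_0)^{[n]}$ with $n\ge1$. It is the tensor product of an abelian
algebra and a type I factor, and $E(\De)$ is central in it. We have
\[
U^*(x\otimes E_0(f)^{[0]})U=\bigl(U_0^*(x\otimes E_0(f))U_0\bigr)^{[1]} .
\]
By Step 3 this proves \eqref{realize}, and the operator lies in $\cM\wt\cN$ by
\eqref{onestep}. The remaining generators of $\cM\wt\cN$ are
$1\otimes E_0(f)^{[n]}$ with $n\le-1$ and $1\otimes b^{[n]}$ with $n\ge1$. The map
$U^*(\cdot)U$ moves each of them to the factor $n+1\ne1$, where it still belongs
to $1\otimes\cN$. This proves \eqref{endo}. The process is faithful because $E_0$
is.
\end{proof}

\begin{remark}
For $\cR=\B(\cH)$, the equivalence of (i), (iii), (iv) and the existence of a
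faithful process with a pure probe state is \cite[Theorem III.4]{OO16} together
with the remark following it. For finite $S$, the equivalence of (iii) and (iv)
reflects the familiar fact that a normal CP map on $\B(\cH)$ is an $\cR'$-bimodule
map exactly when its Kraus operators lie in $\cR$.
\end{remark}

The following corollary gives exact realizations by processes of the narrower kind
considered in \cite{Oka15}.

\begin{corollary}
A CP instrument has the NEP if and only if it is realized by a measuring process
such that
\[
(\id\otimes\sigma)(X_1X_2\cdots X_k)\in\cM
\]
whenever each $X_j$ has the form $x\otimes1$ or $U^*(x\otimes E(\De))U$ with
$x\in\cM$ and $\De\in\cF$.
\end{corollary}

\begin{proof}
Use Theorem \ref{main} with $\cR=\B(\cH)$. For the process in (v), every $X_j$
belongs to $\cM\wt\cN$.
\end{proof}

Equality in \eqref{endo} cannot be required, even if $\cN$ is allowed to be
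arbitrary.

\begin{example}
Let $\cM$ be a factor with a normal unital endomorphism $\gamma$ such that
$\gamma(\cM)\ne\cM$ and $\gamma(\cM)'\cap\cM=\C1$. For instance, $\gamma$ may be
an isomorphism of the hyperfinite $\mathrm{II}_1$ factor onto a subfactor of index
$2$. Regard $\gamma$ as an instrument with one outcome; it has the NEP. Suppose
that $\gamma(x)=(\id\otimes\sigma)\theta(x\otimes1)$ for an automorphism $\theta$
of $\cM\wt\cN$ and a normal state $\sigma$ on $\cN$ with support $p$.

The operator $D=\theta(x\otimes1)-\gamma(x)\otimes1$ satisfies
$(\id\otimes\sigma)(D^*D)=0$, so
$\theta(x\otimes1)(1\otimes p)=\gamma(x)\otimes p$. Taking adjoints shows that
$1\otimes p$ commutes with $\theta(\cM\otimes1)$. Hence
$1\otimes p=\theta(1\otimes q)$ for a projection $q\in\cN$, and $\theta$ maps
$\cM\wt q\cN q$ onto $\cM\wt p\cN p$. It maps $\cM\otimes q$ onto
$\gamma(\cM)\otimes p$, and therefore maps $1\otimes q\cN q$ into the relative
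commutant $1\otimes p\cN p$. Thus $\cM\wt p\cN p\subset\gamma(\cM)\wt p\cN p$, a
contradiction.
\end{example}

We can also determine which POVMs are measured by inner processes.

\begin{proposition}\label{povm}
Let $\cI$ be a CP instrument with POVM $F$. There is an inner measuring process
with POVM $F$ if and only if there is a normal UCP map
\begin{equation}\label{star}
\Phi:\cM'\wt L^\infty(S,\cI)\to\B(\cH)\quad\text{with}\quad
\Phi(y\otimes\chi_\De)=yF(\De).
\end{equation}
\end{proposition}

\begin{proof}
For necessity, restrict the map $\Psi$ given by Theorem \ref{main} with $\cR=\cM$.

Conversely, take the dilation of $\cI$, and let $\cL_F$ be the closed span of the
vectors $e(f)V\xi$. It reduces $\pi'$ and $e$. By \eqref{star} and Lemma
\ref{absorb}, there is an isometry $W:\cL_F\to\cH\otimes\cK_0$ intertwining
$\pi'(y)e(f)$ with $y\otimes E_0(f)$, where $\cK_0$ and $E_0$ are as above. Put
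\[
\widetilde\cJ(X,\De)=V^*W^*(X\otimes E_0(\chi_\De))WV,\qquad X\in\B(\cH).
\]
This is a CP instrument with POVM $F$, and it is an $\cM'$-bimodule map in $X$. It
therefore restricts to an instrument for $(\cM,S)$, to which Theorem
\ref{main}(iii) applies with $\cR=\cM$.
\end{proof}

\section{Approximations by CP Instruments with the Same POVM}\label{se:app}

If an instrument has no measuring process of a prescribed kind, one may still try
to measure its observable exactly and approximate only the change of state.

\begin{definition}
A CP instrument $\cI$ is a \emph{POVM-preserving limit} of a net $\cI_\alpha$ if
$\cI_\alpha\to\cI$ and $F_{\cI_\alpha}=F_\cI$ for all $\alpha$. We say that $\cM$
has the \emph{exact density property} if, for every $(S,\cF)$, every CP instrument
for $(\cM,S)$ is a POVM-preserving limit of instruments with the NEP.
\end{definition}

We first show that, on an injective factor, the POVM is the only obstruction to
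approximation by localized processes.

\begin{theorem}\label{locdense}
Let $\cM$ be an injective factor and $\cR\supset\cM$ a von Neumann algebra on
$\cH$. For a CP instrument $\cI$ for $(\cM,S)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cI$ is a POVM-preserving limit of instruments in $\Inst_\cR(\cM,S)$.
\item[(ii)] Some $\cI_0\in\Inst_\cR(\cM,S)$ has the same POVM as $\cI$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (ii)$\Rightarrow$(i) needs proof. Let $F$ be the common POVM. Let $\phi$ and
$\psi$ be as in Theorem \ref{semi}, let $X\subset\cM$ be finite, and let
$\varepsilon>0$. Since each $\cI(\cdot,\De)$ is normal, it suffices to find
$\cJ\in\Inst_\cR(\cM,S)$ with POVM $F$ such that
\begin{equation}\label{goal}
\|\cJ(x,\De)-\cI(\psi(\phi(x)),\De)\|<\varepsilon,\qquad x\in X,\ \De\in\cF .
\end{equation}

Let $(\cL,V,\pi,\pi',e)$ and $(\cL_0,V_0,\pi_0,\pi_0',e_0)$ be the dilations of
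$\cI$ and $\cI_0$. Let $P$ be the projection onto the closed span $\cL_F$ of the
vectors $e(f)V\xi$. Since the POVMs agree, $\iota\,e(f)V\xi=e_0(f)V_0\xi$ defines
an isometry $\iota:\cL_F\to\cL_0$. It intertwines $e$ with $e_0$ and $\pi'$ with
$\pi_0'$.

Let $m_{ij}$ be the matrix units of $M_n(\C)$. The operator matrix
$[P\pi(\psi(m_{ij}))|_{\cL_F}]_{i,j}$ is positive, and its entries commute with
$e$ and $\pi'$ on $\cL_F$. So do the entries of its square root $[c_{ij}]$. Choose
a type III factor $\cQ_1$ on a separable Hilbert space $\cH_1$, and orthonormal
vectors $\eta_1,\dots,\eta_n\in\cH_1$. With $\delta_i$ the standard basis of
$\C^n$, define
\[
V_1:\cH\to\cL_0\otimes\C^n\otimes\cH_1,\qquad
V_1\xi=\sum_{i,k}\iota\,c_{ki}V\xi\otimes\delta_i\otimes\eta_k .
\]
Then $(\pi_0'(y)\otimes1)V_1=V_1y$ for $y\in\cM'$. For $b=[b_{ij}]\in M_n(\C)$,
\begin{equation}\label{choi}
V_1^*(e_0(\chi_\De)\otimes b\otimes1)V_1
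=\sum_{i,j,k}b_{ij}V^*c_{ki}^*c_{kj}e(\chi_\De)V=\cI(\psi(b),\De).
\end{equation}
In particular, $V_1$ is an isometry.

Put $\cQ=M_n(\C)\otimes\cQ_1$ and fix a normal state $\omega$ on $\cQ$. The
algebra $\cM\wt\cQ$ is a $\sigma$-finite type III factor. The UCP map
$a\mapsto1\otimes\phi((\id\otimes\omega)(a))\otimes1$ on it factors through
$M_n(\C)$. By Theorem \ref{KP} there is an isometry $s\in\cM\wt\cQ$ with
\begin{equation}\label{excise}
\|s^*(x\otimes1)s-1\otimes\phi(x)\otimes1\|<\varepsilon,\qquad x\in X .
\end{equation}
Set $V_2=(\pi_0\otimes\id)(s)V_1$ and
\[
\cJ(x,\De)=V_2^*(\pi_0(x)e_0(\chi_\De)\otimes1)V_2 .
\]
The isometry $(\pi_0\otimes\id)(s)$ commutes with $\pi_0'(y)\otimes1$ and
$e_0(f)\otimes1$. Hence $(\pi_0'(y)\otimes1)V_2=V_2y$ for $y\in\cM'$, so that
$\cJ$ takes values in $\cM$. Also
\[
\cJ(x,\De)=V_1^*\,(\pi_0\otimes\id)\bigl(s^*(x\otimes1)s\bigr)\,
(e_0(\chi_\De)\otimes1)V_1 .
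\]
By \eqref{choi} and \eqref{excise}, $\cJ$ is a CP instrument with POVM $F$
satisfying \eqref{goal}.

Finally, apply Lemma \ref{absorb} to $\cI_0$ as in Step 1 of the proof of Theorem
\ref{main}. It gives a normal representation $\overline\Pi_0$ of
$(\cM\vee\cR')\wt L^\infty(S,\cI)$ with
$\overline\Pi_0(xy\otimes f)=\pi_0(x)\pi_0'(y)e_0(f)$. The map
$Z\mapsto V_2^*(\overline\Pi_0(Z)\otimes1)V_2$ shows that $\cJ$ has the NEP
relative to $\cR$.
\end{proof}

For $\cR=\B(\cH)$, condition (ii) always holds, with
$\cI_0(x,\De)=\vp(x)F_\cI(\De)$ for a normal state $\vp$. This is the density
theorem of \cite{OO16} for factors. For $\cR=\cM$, condition (ii) is \eqref{star}.
It holds for POVMs with finitely many outcomes, so that coarse-graining recovers
Okamura's approximation by inner processes.

We now drop the localization and weaken injectivity. Weak compactness below refers
to $\cM$ as a Banach space.

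\begin{theorem}\label{compact}
If $\id_\cM$ is a point-ultraweak limit of weakly compact normal UCP maps on
$\cM$, then $\cM$ has the exact density property.
\end{theorem}

\begin{proof}
Let $\cI$ be a CP instrument and $T$ a weakly compact normal UCP map. The
instrument $\cI_T(x,\De)=\cI(T(x),\De)$ has the same POVM as $\cI$, and
$\cI_T\to\cI$ as $T\to\id_\cM$. It remains to show that $\cI_T$ has the NEP.

Let $\xi\in\cH$ and $\nu(\De)=\ip{\xi}{F_\cI(\De)\xi}$, so that $\nu\ll\mu$. The
positive normal functional $\ip{\xi}{\cI(\cdot,\De)\xi}$ has norm $\nu(\De)$.
Sending $\chi_\De$ to it therefore defines a contraction $D:L^1(S,\nu)\to\cM_*$.
The preadjoint $T_*$ is weakly compact by Gantmacher's theorem. Theorem \ref{DPP},
applied to $T_*D$, gives a bounded strongly measurable $g:S\to\cM_*$ with
\[
\ip{\xi}{\cI_T(x,\De)\xi}=\int_\De g(t)(x)\,\frac{d\nu}{d\mu}(t)\,d\mu(t).
\]
The function $g\,d\nu/d\mu$ belongs to $L^1(S,\mu;\cM_*)$, which is the predual of
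$\cM\wt L^\infty(S,\mu)$ \cite[Sec.~1.22]{Sak71}. Thus $\cI_T$ satisfies Theorem
\ref{main}(ii) with $\cR=\B(\cH)$ and $\cD=\cH$.
\end{proof}

Injective algebras satisfy the hypothesis by Theorem \ref{semi}. So do the
following non-injective ones. We denote by $L(\Gamma)$ the von Neumann algebra of
a group $\Gamma$, and by $u_g$ its canonical unitaries.

\begin{corollary}\label{free}
Let $\mathbb F_r$ be a free group of finite rank $r\ge2$, and let $\cQ$ be a
$\sigma$-finite injective von Neumann algebra. Then $L(\mathbb F_r)\wt\cQ$ has the
exact density property.
\end{corollary}

\begin{proof}
Let $|g|$ denote word length. Haagerup \cite{Haa79} proved that
$T_t(u_g)=e^{-t|g|}u_g$ defines normal UCP maps for $t>0$, which converge to the
identity as $t\to0$, and that
\[
\Bigl\|\sum_{|g|=k}a_gu_g\Bigr\|\le(k+1)\Bigl(\sum_{|g|=k}|a_g|^2\Bigr)^{1/2}.
\]
Thus the finite-rank Fourier projection $P_k$ onto the words of length $k$ has
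norm at most $k+1$ on $L(\mathbb F_r)$. The series $T_t=\sum_ke^{-tk}P_k$
converges in norm, so $T_t$ is compact.

By Theorem \ref{semi} there are finite-rank normal UCP maps $R_\beta\to\id_\cQ$.
Write $R_\beta=\sum_i\omega_i(\cdot)q_i$ as a finite sum with $\omega_i\in\cQ_*$.
Then $(T_t\otimes R_\beta)(a)=\sum_iT_t((\id\otimes\omega_i)(a))\otimes q_i$, so
$T_t\otimes R_\beta$ is compact. Testing on product functionals shows that
$T_t\otimes R_\beta\to T_t\otimes\id$ for fixed $t$, and that
$T_t\otimes\id\to\id$ as $t\to0$, both point-ultraweakly. Theorem \ref{compact}
applies.
\end{proof}

\section{An Error-Disturbance Relation and Its Consequences}\label{se:edr}

We now show that the exact density property can fail. Let $t_{ij}\in\SL_4(\Z)$ be
the elementary matrix with entry $1$ at the off-diagonal position $(i,j)$, and put
\[
\Sigma=\{t_{12},\,t_{23},\,t_{32},\,t_{24},\,t_{34}\}.
\]
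Every element of $\Sigma$ commutes with $t_{14}$.

In this section $\cM$ has a faithful normal state $\vp$ and a unitary
representation $g\mapsto u_g$ of $\SL_4(\Z)$ in the centralizer of $\vp$, with
$\vp(u_g)=0$ for $g\ne1$. This holds for $L(\SL_n(\Z))\wt\cQ$ whenever $n\ge4$ and
$\cQ$ is $\sigma$-finite. The observable to be measured is the spectral measure
$F$ of $u=u_{t_{14}}$ on the unit circle $\T$.

Let $\cJ$ be a CP instrument for $(\cM,\T)$. Its \emph{disturbance} of a unitary
$w\in\cM$ is
\[
\eta_\cJ(w)=\bigl(2-2\,\mathrm{Re}\,\vp(w^*\cJ(w,\T))\bigr)^{1/2}.
\]
If $\cJ$ has a measuring process, then $\eta_\cJ(w)^2=\vp((\id\otimes\sigma)(D^*D))$
with $D=U^*(w\otimes1)U-w\otimes1$. This is Ozawa's root-mean-square disturbance
\cite{Oza03}, applied to a unitary. The joint distribution of the value of $u$ and
the meter reading is the probability measure on $\T^2$ given by
\begin{equation}\label{joint}
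\nu_\cJ(\De\times\De')=\vp(F_\cJ(\De')F(\De)).
\end{equation}
Its existence, for every $\cJ$, is shown at the start of the proof below. Let
$p_\cJ$ be the mass of the diagonal, that is, the \emph{probability of a correct
reading}. If $F_\cJ=F$, then $p_\cJ=1$.

\begin{theorem}\label{edr}
Every CP instrument $\cJ$ for $(\cM,\T)$ that is realized by a measuring process
satisfies
\[
\max_{g\in\Sigma}\eta_\cJ(u_g)\ge\frac{\sqrt{p_\cJ}}{42}.
\]
\end{theorem}

\begin{proof}
The instrument has the NEP, which is independent of the representation of $\cM$.
We may therefore let $\cM$ act on the GNS space of $\vp$, with cyclic vector
$\Omega$ and modular conjugation $J$. The operators $u_g'=Ju_gJ$ form a
representation of $\SL_4(\Z)$ in $\cM'$. Since $u_g$ is in the centralizer,
$u_g'\Omega=u_g^*\Omega$.

Take the dilation of $\cJ$ and put $\zeta=V\Omega$. With $z$ the coordinate
function on $\T$, consider the commuting unitaries
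\[
a=\pi(u),\qquad b=\pi'(u_{t_{14}}')^*,\qquad m=e(z).
\]
They represent the value of $u$ after the measurement, its value before the
measurement, and the meter reading. Let $\Pr$ be their joint spectral distribution
in $\zeta$. We have $b^k\zeta=Vu^k\Omega$ for $k\in\Z$, and hence
$f(b)\zeta=Vf(u)\Omega$ for bounded Borel $f$. The distribution of $(b,m)$
therefore satisfies \eqref{joint}, and
\begin{equation}\label{union}
p_\cJ=\Pr\{b=m\}\le\Pr\{a=m\}+\Pr\{a\ne b\}.
\end{equation}

We first use the NEP. The vectors $u^k\Omega$ are orthonormal and $\Omega$ is
cyclic for $\cM'$, so $u^k\to0$ ultraweakly as $k\to\infty$. Hence
$u^k\otimes z^{-k}\to0$ ultraweakly in $\cM\wt L^\infty(\T,\cJ)$. If $\Psi$ is the
normal extension of $\cJ$, then
\[
\ip{\zeta}{(am^*)^k\zeta}=\vp(\Psi(u^k\otimes z^{-k}))\longrightarrow0 .
\]
The Ces\`aro means of the left side converge to $\Pr\{a=m\}$. Thus
\begin{equation}\label{zero}
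\Pr\{a=m\}=0 .
\end{equation}

Next consider the unitary representation $\alpha(g)=\pi(u_g)\pi'(u_g')$. We have
\[
\ip{\zeta}{\alpha(g)\zeta}=\vp(\cJ(u_g,\T)u_g^*)=\vp(u_g^*\cJ(u_g,\T)),
\]
so $\|\alpha(g)\zeta-\zeta\|=\eta_\cJ(u_g)$. Let $\delta$ be the maximum of these
numbers over $\Sigma$.

The elements $t_{23},t_{32},t_{24},t_{34}$ are the generators, as in Theorem
\ref{relT}, of a copy of $\SL_2(\Z)\ltimes\Z^2$ with
$\Z^2=\langle t_{24},t_{34}\rangle$. The orthogonal complement of the
$\Z^2$-invariant vectors is invariant under this subgroup. By Theorem \ref{relT},
the component of $\zeta$ in that complement has norm at most $10\delta$. Hence
$\|\alpha(t_{24}^k)\zeta-\zeta\|\le20\delta$ for all $k\in\Z$. The identity
$t_{14}^k=t_{12}t_{24}^kt_{12}^{-1}t_{24}^{-k}$ now gives
\[
\|\alpha(t_{14}^k)\zeta-\zeta\|\le42\delta,\qquad k\in\Z .
\]
Let $P$ be the projection onto the fixed vectors of $\alpha(t_{14})=ab^*$. By the
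mean ergodic theorem, $\|P\zeta-\zeta\|\le42\delta$. Therefore
$\Pr\{a\ne b\}=\|\zeta-P\zeta\|^2\le(42\delta)^2$. Together with \eqref{union} and
\eqref{zero}, this proves the theorem.
\end{proof}

General CP instruments do not obey this relation.

\begin{corollary}\label{fail}
There is a CP instrument $\cI$ for $(\cM,\T)$ with POVM $F$ such that
$p_{\cJ_\alpha}\to0$ for every net $\cJ_\alpha$ of instruments with the NEP
converging to $\cI$. In particular, $\cM$ does not have the exact density
property.
\end{corollary}

\begin{proof}
The modular group of $\vp$ fixes $u$, so it leaves $\{u\}'\cap\cM$ invariant. By
Takesaki's theorem \cite{Tak72} there is a normal conditional expectation $\cE$
onto this subalgebra. Each $F(\De)$ is central in the subalgebra, so
\[
\cI(x,\De)=\cE(x)F(\De)
\]
is a CP instrument with POVM $F$. Instruments of this form go back to \cite{DL70}.
For $g\in\Sigma$ we have $\cE(u_g)=u_g$, and hence $\eta_\cI(u_g)=0$. If
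$\cJ_\alpha\to\cI$, then $\eta_{\cJ_\alpha}(u_g)\to0$ for $g\in\Sigma$, and
Theorem \ref{edr} gives $p_{\cJ_\alpha}\to0$. A POVM-preserving net would have
$p_{\cJ_\alpha}=1$ for all $\alpha$.
\end{proof}

The last two sections combine as follows.

\begin{theorem}
In each of the types $\mathrm{II}_1$, $\mathrm{II}_\infty$ and
$\mathrm{III}_\lambda$, $0\le\lambda\le1$, there is a non-injective factor with
separable predual that has the exact density property, and there is one that does
not.
\end{theorem}

\begin{proof}
Let $\cQ$ be an injective factor of the given type with separable predual. The
algebras $L(\mathbb F_2)$ and $L(\SL_5(\Z))$ are non-injective $\mathrm{II}_1$
factors, so their tensor products with $\cQ$ are non-injective factors of the same
type as $\cQ$. Apply Corollaries \ref{free} and \ref{fail}.
\end{proof}

\section{Local and Strictly Local Measurement}\label{se:loc}

We work in the setting of \cite[Sec.~VI]{OO16}, from which we need the following.
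A local net $\cO\mapsto\cA(\cO)$, with quasi-local algebra $\cA$, has a vacuum
representation $\varrho_0$ on a separable Hilbert space $\cH$. Haag duality
$\varrho_0(\cA(\cO'))'=\varrho_0(\cA(\cO))''$ holds for double cones, where $\cO'$
denotes the causal complement. A locally normal representation $\varrho$ on $\cH$
agrees with $\varrho_0$ on $\cA(\cO_1')$ for a double cone $\cO_1$. The global
algebra $\cG=\varrho(\cA)''$ is assumed to be atomic, so that there is a normal
conditional expectation $\cE_\varrho:\B(\cH)\to\cG$. We do not assume the split
property.

Let $\cO_2\supset\cO_1$ be a double cone, possibly equal to $\cO_1$, and put
\[
\cM=\varrho(\cA(\cO_1)),\qquad
\cR=\varrho(\cA(\cO_2'))'=\varrho_0(\cA(\cO_2))''.
\]
Then $\cM\subset\cR$ by locality, and $\cR'\subset\cG$.

\begin{definition}
An \emph{$\cO_2$-local extension} of a CP instrument $\cI$ for $(\cM,S)$ is a CP
instrument $\widehat\cI$ for $(\cG,S)$ that extends $\cI$ and satisfies
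$\widehat\cI(Xy,\De)=\widehat\cI(X,\De)y$ for $X\in\cG$, $y\in\cR'$ and
$\De\in\cF$. It is \emph{strictly local} if $\cO_2=\cO_1$.
\end{definition}

These are the locality conditions of \cite{OO16}. The case $\cO_2=\cO_1$ of the
next theorem answers the question on strictly local extensions raised there.

\begin{theorem}\label{local}
For a CP instrument $\cI$ for $(\cM,S)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cI$ has an $\cO_2$-local extension.
\item[(ii)] $\cI$ has the NEP relative to $\varrho_0(\cA(\cO_2))''$.
\item[(iii)] $\cI$ is realized by a measuring process with
$U\in\varrho_0(\cA(\cO_2))''\wt\B(\cK)$.
\end{enumerate}
If the vacuum vector $\Omega$ is cyclic for $\varrho_0(\cA(\cO_2'))$, these
conditions hold if and only if there is a normal functional on
$(\cM\vee\cR')\wt L^\infty(S,\cI)$ given by
$xy\otimes\chi_\De\mapsto\ip{\Omega}{\cI(x,\De)y\Omega}$.
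\end{theorem}

\begin{proof}
The map $\cE_\varrho$ fixes $\cM$ and is an $\cR'$-bimodule map. If $\widehat\cI$
is an $\cO_2$-local extension, then $\widehat\cI(\cE_\varrho(X),\De)$ defines an
instrument as in Theorem \ref{main}(iii). Conversely, if $\widetilde\cI$ is as in
Theorem \ref{main}(iii), then $\cE_\varrho(\widetilde\cI(X,\De))$, $X\in\cG$,
defines an $\cO_2$-local extension. All assertions now follow from Theorem
\ref{main}, the last one with $\cD=\{\Omega\}$.
\end{proof}

If a type I factor lies between $\cM$ and $\cR$, then $\cM\vee\cR'$ is naturally
isomorphic to $\cM\wt\cR'$. Tensoring with $\id_{\cR'}$ shows that the NEP then
implies the relative NEP. This recovers the existence of local extensions in
\cite[Theorem VI.1]{OO16}.

In the vacuum representation with $\cO_2=\cO_1$ we have $\cR=\cM$. Under standard
assumptions this algebra is the injective $\mathrm{III}_1$ factor, up to a
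possible center \cite{BDF87}. Theorem \ref{local}, Theorem \ref{locdense} and
Proposition \ref{povm} give the following.

\begin{corollary}
Let $\varrho=\varrho_0$. A CP instrument for $(\cM,S)$ has a strictly local
extension if and only if it is realized by an inner measuring process. If $\cM$ is
an injective factor, a CP instrument is a POVM-preserving limit of instruments
with strictly local extensions if and only if its POVM satisfies \eqref{star}.
\end{corollary}

Condition \eqref{star} is a real restriction.

\begin{example}
Let $\cM$ be the injective $\mathrm{III}_1$ factor with separable predual. It is
isomorphic to its tensor product with the hyperfinite $\mathrm{II}_1$ factor.
Hence it has a faithful normal state $\vp$ whose centralizer contains a unitary
$u$ with $\vp(u^k)=0$ for $k\ne0$.

Suppose that the spectral measure $F$ of $u$ is the POVM of an inner process. This
property does not depend on the representation of $\cM$, so we may use the GNS
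representation of $\vp$, with cyclic vector $\Omega_\vp$ and modular conjugation
$J$. Put $u'=JuJ$. The map in \eqref{star} satisfies
\[
\Phi(u'^k\otimes z^k)\Omega_\vp=u'^ku^k\Omega_\vp=\Omega_\vp
\]
for all $k$. But $u'^k\otimes z^k\to0$ ultraweakly, which contradicts the
normality of $\Phi$.

Thus, if a local algebra in the vacuum representation is this factor, it contains
an observable that no strictly local CP instrument measures, whatever the change
of state. Under the split property the same observable can be measured in every
double cone containing the closure of $\cO_1$, since the instrument
$\vp(x)F(\De)$ has the NEP.
\end{example}

One question is left open. We have given a sufficient condition for the exact
density property and an obstruction to it, but not an intrinsic characterization
of the algebras that have it. In particular, our arguments do not decide the case
of $L(\SL_3(\Z))$.

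\begin{thebibliography}{99}
\bibitem{Arv69} W.~Arveson, Subalgebras of C*-algebras, Acta Math. \textbf{123},
141 (1969).
\bibitem{BHV08} B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's Property
(T)} (Cambridge University Press, 2008).
\bibitem{BLRW26} R.~I.~Booth, D.~Leichtle, A.~Rice, and K.~Worrall, Composing
quantum instruments, arXiv:2606.28291.
\bibitem{BO08} N.~P.~Brown and N.~Ozawa, \emph{C*-Algebras and Finite-Dimensional
Approximations} (American Mathematical Society, 2008).
\bibitem{BDF87} D.~Buchholz, C.~D'Antoni, and K.~Fredenhagen, The universal
structure of local algebras, Commun. Math. Phys. \textbf{111}, 123 (1987).
\bibitem{Con76} A.~Connes, Classification of injective factors, Ann. of Math.
\textbf{104}, 73 (1976).
\bibitem{CJ85} A.~Connes and V.~Jones, Property T for von Neumann algebras, Bull.
London Math. Soc. \textbf{17}, 57 (1985).
\bibitem{DL70} E.~B.~Davies and J.~T.~Lewis, An operational approach to quantum
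probability, Commun. Math. Phys. \textbf{17}, 239 (1970).
\bibitem{DU77} J.~Diestel and J.~J.~Uhl, \emph{Vector Measures} (American
Mathematical Society, 1977).
\bibitem{Fri26} T.~Fritz, The quantum instrument monad, arXiv:2606.27805.
\bibitem{GS05} R.~Gohm and M.~Skeide, Constructing extensions of CP-maps via
tensor dilations with the help of von Neumann modules, arXiv:math/0311110.
\bibitem{Haa79} U.~Haagerup, An example of a non nuclear C*-algebra, which has the
metric approximation property, Invent. Math. \textbf{50}, 279 (1979).
\bibitem{KP} E.~Kirchberg and N.~C.~Phillips, Embedding of exact C*-algebras in
the Cuntz algebra $\mathcal O_2$, J. Reine Angew. Math. \textbf{525}, 17 (2000).
Numbering as in arXiv:funct-an/9712002.
\bibitem{Kum85} B.~K\"ummerer, Markov dilations on W*-algebras, J. Funct. Anal.
\textbf{63}, 139 (1985).
\bibitem{Oka15} K.~Okamura, Measuring processes and the Heisenberg picture,
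arXiv:1511.09228.
\bibitem{OO16} K.~Okamura and M.~Ozawa, Measurement theory in local quantum
physics, J. Math. Phys. \textbf{57}, 015209 (2016); arXiv:1501.00239.
\bibitem{Oza84} M.~Ozawa, Quantum measuring processes of continuous observables,
J. Math. Phys. \textbf{25}, 79 (1984).
\bibitem{Oza03} M.~Ozawa, Universally valid reformulation of the Heisenberg
uncertainty principle on noise and disturbance in measurement, Phys. Rev. A
\textbf{67}, 042105 (2003).
\bibitem{Sak71} S.~Sakai, \emph{C*-Algebras and W*-Algebras} (Springer, 1971).
\bibitem{Sha99} Y.~Shalom, Bounded generation and Kazhdan's property (T), Publ.
Math. IH\'ES \textbf{90}, 145 (1999).
\bibitem{Tak72} M.~Takesaki, Conditional expectations in von Neumann algebras,
J. Funct. Anal. \textbf{9}, 306 (1972).
\bibitem{Tak03} M.~Takesaki, \emph{Theory of Operator Algebras III} (Springer,
2003).
\bibitem{Wer87} R.~Werner, Local preparability of states and the split property in
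quantum field theory, Lett. Math. Phys. \textbf{13}, 325 (1987).
\end{thebibliography}

\end{document}
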